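\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\sss}[1]{\bigskip\noindent(#1)}
\newcommand{\Pf}{\smallskip\noindent{\it Proof.}\quad}

\begin{document}

\title{\bf Alexander duality for Chow groups\\ and local intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complex threefolds whose rational Chow groups satisfy
{\it Alexander duality\/} in the sense of Vistoli. The answer is a condition on the
weights of local intersection cohomology, and it is necessary in every dimension.
It holds for rational homology manifolds, but it is not a topological invariant of
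the singularities.
\end{abstract}

On a smooth variety any two cycles can be intersected, and the product keeps track
of supports. We begin with the precise form of this statement. Let $X$ be a
quasi-projective complex variety of dimension $n$, and take all groups with rational
coefficients. To a morphism $S\to X$ there corresponds the bivariant Chow group
$A^p(S\to X)$ of \cite{Fu}. Its elements are operations that take cycles on any
$T\to X$ to cycles on $S\times_X T$. There is the evaluation map
$$ev: A^p(S\to X)\to \CH_{n-p}(S)\,,\qquad u\mapsto u\cap[X]\,,$$
and it is bijective if $X$ is smooth.

Following Vistoli \cite{Vi}, one says $X$ is {\it Alexander\/} if $ev$ is bijective
for all $S$ and $p$. Then $\CH(X)$ is a ring, and cycles pull back along every
morphism to $X$. Vistoli showed that varieties with quotient singularities are
Alexander, and that a normal surface is Alexander exactly when all exceptional
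curves of a resolution are rational. The last condition depends only on the links of
the singular points, by \cite{Ne}.

One would like a similar description, by invariants of the singularities, in higher
dimension. Kimura \cite{Ki2}, \cite{Ki3} gave criteria in terms of bivariant
classes. The case of cones, which he studied, shows that in dimension three the
problem already contains Bloch's conjecture for fake projective planes. To our
knowledge no description has been available beyond surfaces.
\bigskip

Let $\IC_X$ be the intersection complex, normalized to be $\QQ$ in degree zero on
the smooth locus. For $x\in X(\CC)$ the stalk $\IH^j_x={\cal H}^j(\IC_X)_x$ is a
mixed Hodge structure with weights $\le j$. Consider the condition:
\smallskip

(W)\quad {\it For every $x$, the space $\IH^0_x$ has dimension one, and $\IH^j_x$
has weights $\le j-1$ for all $j>0$.}
\smallskip

\noindent We prove the following.
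\smallskip

(1) In any dimension, an Alexander variety satisfies (W).

(2) If $X$ has a projective resolution with fibers of dimension $\le 2$, then $X$ is
Alexander if and only if it satisfies (W). This applies to {\it all varieties of
dimension $\le 3$}, with no restriction on the singularities.

(3) A rational homology manifold is Alexander outside a closed subset of codimension
$\ge 4$. In dimension three it is Alexander.

(4) The threefold $x_1^2+x_2^3+x_3^7+x_4^{43}+x_1x_2x_3x_4=0$ is Alexander. Near its
singular point it is homeomorphic to an ordinary double point, which is not
Alexander. Thus there is no topological characterization in dimension three.
\smallskip

We do not prove that (W) is sufficient for all varieties of dimension $\ge 4$. We
show only that this follows from the Hodge conjecture and the nilpotence conjecture.
Statements (2) and (3) use Bloch's conjecture for surfaces with $p_g=0$, proved in
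the recent preprint \cite{OAI}. If no two-dimensional component of a fiber is of
general type, the theorem of Bloch, Kas and Lieberman \cite{BKL} suffices. Statements
(1) and (4) do not depend on \cite{OAI}. Other cycle-theoretic properties of
singularities have been compared with Hodge theory in \cite{BPS} and \cite{Bu}, for
negative $K$-groups and for zero-cycles; Bloch's conjecture enters there as well.
\bigskip

The proofs use the ring of relative correspondences $\CH_n(Y\times_X Y)$ of Corti and
Hanamura \cite{CH}, where $\pi: Y\to X$ is a resolution. To see the idea, let $X$ be
a normal surface, and let $(m_{ij})$ be the inverse of the intersection matrix of
the exceptional curves $E_i$. The correspondence
$$\gamma=\Delta_Y-\sum m_{ij}\,[E_i\times E_j]$$
acts on the Chow groups of each fiber of $\pi$. It kills the one-cycles, and it is
the identity on zero-cycles. So it factors through the degree map exactly when the
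$E_i$ are rational.

In \S 1 we show that this is the general picture: $X$ is Alexander if and only if
some correspondence $\gamma$, generically equal to the diagonal, acts nilpotently on
the kernel of the degree map of every closed fiber. It matters that nilpotence is
enough, since then $\gamma$ need not be a projector, and no stratification of $X$ is
needed.

In \S 2 we pass to cohomology and obtain (1). In \S 3 we go back. We take for
$\gamma$ any cycle representing the projector of $R\pi_*\QQ$ onto $\IC_X$. Condition
(W) forces the surfaces in the fibers to have $p_g=0$. It also lets us lift the
action of $\gamma$ on a fiber to a homologically trivial correspondence on a
resolution of that fiber, and such a correspondence is nilpotent. This gives (2) and
(3). In \S 4 we make (W) explicit for isolated singularities of threefolds, and prove
(4).

\setcounter{section}{-1}

\section{Basic notions.}

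Schemes are separated and of finite type over $\CC$, and varieties are integral.
Points are closed points. Unless otherwise indicated, coefficients are in $\QQ$.
Throughout, $X$ is a quasi-projective variety of dimension $n$.

\sss{0.1} {\it Chow groups.}\quad We write $\CH(T)=\bigoplus_k\CH_k(T)$. If
$p: T'\to T$ is proper and surjective, the sequence
$$\CH(T'\times_T T')\xrightarrow{p_{1*}-p_{2*}}\CH(T')\xrightarrow{p_*}\CH(T)\to 0
\eqno{(0.1.a)}$$
is exact, \cite[Theorem 1.8]{Ki1}.

Let $T$ be a smooth variety and $Z\to T$ a morphism. For $\alpha\in\CH(Z)$ and
$t\in T$, let $\alpha|_t\in\CH(Z_t)$ be the refined Gysin restriction. We use the
principle of Bloch and Srinivas \cite{BS} in the following form.
\bigskip

(0.1.1) {\bf Lemma.}\quad{\it Let $\alpha_1,\alpha_2,\cdots$ be a sequence in
$\CH(Z)$. Assume for each $t\in T$ there is $N$ with $\alpha_N|_t=0$. Then some
$\alpha_N$ vanishes over a non-empty open set of $T$.}

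\Pf The map $Z\to T$, and cycles representing all the $\alpha_N$, are defined over a
countable algebraically closed field $k\subset\CC$. An embedding over $k$ of the
function field $k(T)$ in $\CC$ defines a point $t$. The class $\alpha_N|_t$ is
obtained from the restriction of $\alpha_N$ to the generic fiber by extension of
scalars. This is injective on rational Chow groups, so some $\alpha_N$ vanishes on
the generic fiber.

\sss{0.2} {\it Bivariant classes.}\quad An element $u\in A^p(S\to V)$ is a
collection of maps $u\cap: \CH_k(T)\to\CH_{k-p}(S\times_V T)$, one for each $T\to V$
and $k$, commuting with proper push-forward, flat pull-back and refined Gysin maps,
\cite[17.1]{Fu}.

If $V$ is smooth, $u$ is determined by $\xi=u\cap[V]$, and every $\xi\in\CH(S)$
occurs, \cite[17.3.1, 17.4.2]{Fu}. We then denote $u$ also by $\xi$. Explicitly,
$$\xi\cap\alpha=\delta^!(\xi\times\alpha)\in\CH(S\times_V T)\,,$$
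where $\delta$ is the diagonal of $V$. In particular $\xi\cap\alpha=\alpha\cap\xi$.

The definition in \cite{Vi} includes a commutativity condition for bivariant classes.
Over $\CC$ it is automatic. Indeed by resolution of singularities it is enough to
test it on fundamental classes of smooth varieties, where it is the symmetry just
noted.

\sss{0.3} {\it Relative correspondences.}\quad Let $V$ and $V'$ be smooth schemes
with projective maps $p$ and $p'$ to $X$. A {\it correspondence\/} $\xi: V\vdash V'$
is an element of $\bigoplus_i\CH_{\dim V_i}(V_i\times_X V')$, where the $V_i$ are the
components of $V$. A morphism over $X$ is identified with its graph.

For any $T\to X$ there is the map
$$\xi_T: \CH_k(T\times_X V)\to\CH_k(T\times_X V')\,,\qquad
\alpha\mapsto p_{13*}(\xi\cap\alpha)\,.$$
The intersection is taken over the smooth scheme $V$, and lies in
$\CH_k(T\times_X V\times_X V')$. The maps $\xi_T$ commute with proper push-forward,
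flat pull-back and refined Gysin maps in the variable $T$. For a morphism $g$ one has
$g_T=(1\times g)_*$. The composition with $\eta: V'\vdash V''$ is
$\eta\circ\xi=\eta_V(\xi)$. Associativity of the refined intersection product, and
its compatibility with push-forward, give
$$(\eta\circ\xi)_T=\eta_T\,\xi_T\,.$$

Adjunction, base change and Poincar\'e duality on $V$ give an isomorphism
$$\Hom(Rp'_*\QQ_{V'},Rp_*\QQ_V)\cong
\bigoplus_i H^{BM}_{2\dim V_i}(V_i\times_X V')\,.\eqno{(0.3.a)}$$
So $\xi$ induces a map $\xi^*: Rp'_*\QQ\to Rp_*\QQ$, and
$(\eta\circ\xi)^*=\xi^*\eta^*$, \cite[Lemmas 2.21, 2.23]{CH}. We write $\xi^*$ also
for the map $H^*(V'_x)\to H^*(V_x)$ on stalks. If $V$ lies over the point $x$, it is
the map given by the K\"unneth components of the class of $\xi$ in
$H_*(V\times V'_x)$. If $V'$ also lies over $x$, these are the usual correspondences
of smooth projective varieties.

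\sss{0.4} {\it Weights.}\quad For a projective scheme $F$, let $a: F_0\to F$ be the
disjoint union of projective resolutions of its irreducible components. Let $F_1$ be
obtained from $F_0\times_F F_0$ in the same way, with projections $q_1,q_2$ to $F_0$,
and put $d=q_1-q_2: F_1\vdash F_0$. By \cite[8.2.5]{De} the sequence
$$0\to W_{j-1}H^j(F)\to H^j(F)\xrightarrow{a^*}H^j(F_0)\xrightarrow{d^*}H^j(F_1)
\eqno{(0.4.a)}$$
is exact.

Fix a projective resolution $\pi: Y\to X$, and a non-empty open set $U\subset X$ over
which $\pi$ is an isomorphism. By the decomposition theorem for mixed Hodge modules
\cite{Sa}, there are maps
$$\iota: \IC_X\to R\pi_*\QQ\,,\qquad \rho: R\pi_*\QQ\to\IC_X\,,\qquad \rho\iota=id\,,$$
which come from the derived category of mixed Hodge modules and are the identity over
$U$. On stalks they give maps of mixed Hodge structures between $\IH^j_x$ and
$H^j(Y_x)$.

\section{A criterion on the fibers of a resolution}

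\sss{1.1} {\it Normalized correspondences.}\quad For $T\to X$ let
$T_Y=T\times_X Y$, with projection $p: T_Y\to T$, and let
$$K_k(T)=\Ker\bigl(p_*: \CH_k(T_Y)\to\CH_k(T)\bigr)\,,\qquad
K(T)=\bigoplus_k K_k(T)\,.$$
For a point $x$, the group $K(x)$ is generated by the cycles of positive dimension
and the zero-cycles of degree zero on the fiber $Y_x$.

We say $\gamma: Y\vdash Y$ is {\it normalized\/} if it restricts to the diagonal over
$U$. Its powers are then normalized. Both projections $Y\times_X Y\to Y$ take
$\gamma$ to $[Y]$, since $\CH_n(Y)=\CH_n(U)$. It follows that $p_*\gamma_T=p_*$, so
$\gamma_T$ preserves $K(T)$.

\sss{1.2} {\bf Theorem.}\quad{\it The following conditions are equivalent.
\smallskip

(i) $X$ is Alexander.

(ii) There is a normalized $\gamma$ such that $\gamma_T$ is zero on $K(T)$ for all
$T\to X$.

(iii) There is a normalized $\gamma$ such that, for every point $x$, each element of
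$K(x)$ is killed by a power of $\gamma_x$.}
\smallskip

The equivalence of (i) and (ii) is close to the criteria in \cite{Vi} and
\cite{Ki2}; we prove it in the form we need. Clearly (ii) implies (iii). The
induction on supports used for the converse is modeled on Brosnan's proof of Rost's
nilpotence lemma, \cite{Bro}.

\sss{1.3} {\bf Proof that (i) and (ii) are equivalent.}\quad Assume (i). Take
$c\in A^0(Y\to X)$ with $c\cap[X]=[Y]$, and put $\gamma=c\cap[Y]\in\CH_n(Y\times_X Y)$.
Restriction to $U$ shows $\gamma$ is normalized. By (0.2), $\gamma$ is the pull-back
of $c$ to $Y$. Since $c$ commutes with push-forward, one has
$\gamma_T(\alpha)=c\cap p_*\alpha$ for $\alpha\in\CH(T_Y)$. This gives (ii).

Assume (ii). For $\alpha\in\CH_k(T)$ choose $\tilde\alpha\in\CH_k(T_Y)$ with
$p_*\tilde\alpha=\alpha$, and set
$$c\cap\alpha=\gamma_T(\tilde\alpha)\,.$$
This is independent of the lift. Push-forward, flat pull-back and refined Gysin maps
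take lifts to lifts, and commute with $\gamma$. So we have an element
$c\in A^0(Y\to X)$, and $c\cap[X]=[Y]$.

Let $S\to X$ be a morphism and $\alpha\in\CH(S)$. View a lift $\tilde\alpha$ as a
bivariant class for $S_Y\to Y$. Then $u=p_*(\tilde\alpha\cdot c)$ is a bivariant class
for $S\to X$, and $u\cap[X]=p_*(\tilde\alpha\cap[Y])=\alpha$. Thus $ev$ is surjective.

Now let $u\in A^p(S\to X)$ satisfy $u\cap[X]=0$. The class $\xi=u\cap[Y]$ lies in
$K(S)$. By (0.2) one has $\gamma\cap\xi=\xi\cap\gamma=u\cap\gamma$, hence
$$0=\gamma_S(\xi)=p_{13*}(u\cap\gamma)=u\cap p_{2*}\gamma=u\cap[Y]=\xi\,.$$
So the pull-back of $u$ to $Y$ is zero. For any $\alpha\in\CH(T)$, the class
$u\cap\alpha$ is the push-forward of $u\cap\tilde\alpha=0$. Thus $u=0$.

\sss{1.4} {\bf Proof that (iii) implies (ii).}\quad Let $\gamma$ be as in (iii).
\bigskip

(1.4.1) {\bf Lemma.}\quad{\it If $\dim T\le k$, each element of $K_k(T)$ is killed by
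a power of $\gamma_T$.}

\Pf We may take $T$ reduced and non-empty, and argue by noetherian induction. Let
$\alpha\in K_k(T)$, and let $T^\circ\subset T$ be a smooth irreducible open set. If
$t\in T^\circ$ has image $x\in X$, then $\alpha|_t\in K(x)$ and
$$(\gamma_T^N\alpha)|_t=\gamma_x^N(\alpha|_t)\,.$$
By (iii) and (0.1.1), some $\gamma_T^N\alpha$ vanishes over a non-empty open set. Let
$Z\subset T$ be its complement. Then $\gamma_T^N\alpha$ is the image of a class
$\alpha'\in\CH_k(Z_Y)$, and $p_*\alpha'$ maps to zero in $\CH_k(T)$.

Since $\dim T\le k$, the groups $\CH_k(Z)$ and $\CH_k(T)$ are free on the
$k$-dimensional components, so the first injects in the second. Therefore
$\alpha'\in K_k(Z)$, and the induction hypothesis applies to it.
\bigskip

Take a smooth scheme $V$ with a projective surjection to $Y\times_X Y$, and let
$g_1,g_2: V\to Y$ be the projections. On a component $V_i$, the difference of graphs
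$g_1-g_2$ lies in $K_{\dim V_i}(V_i)$. By the lemma there is a power $e$ of $\gamma$
with $e\circ(g_1-g_2)=0$.

For any $T$, the map $T\times_X V\to T_Y\times_T T_Y$ is proper and surjective. By
(0.1.a), the group $K(T)$ is therefore the image of $(g_1-g_2)_T$. So $e_T$ is zero
on $K(T)$, and $e$ satisfies (ii).

\sss{1.5} {\it Action on zero-cycles.}\quad We will also need the following fact.
\bigskip

(1.5.1) {\bf Lemma.}\quad{\it If $\gamma$ is normalized, $\gamma_x$ is the identity
on $\CH_0(Y_x)$.}

\Pf Put $\beta=\Delta_Y-\gamma$, and let $y\in Y_x$. Take a smooth connected curve
$C\to Y$ which meets $\pi^{-1}U$, with a point $t$ mapping to $y$. The class
$\beta\cap[C]\in\CH_1(C\times_X Y)$ vanishes over a dense open set of $C$, so it is
supported on finitely many fibers. Its Gysin restriction to $t$ is then zero, the
normal bundle of $t$ being trivial. That restriction is $\beta_x[y]$.

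\section{Necessity of the weight condition}

\sss{2.1} {\it Notation for a fiber.}\quad Given $x\in X$, let $F=Y_x$, and take
$F_0$, $F_1$ and $d$ as in (0.4). We view $F_0$ and $F_1$ as smooth schemes over $X$,
and $a$ as a map $F_0\to Y$. Then $a\circ d=0$. Let $b: F_0\to Y$ be the constant map
to a chosen point of $F$.

\sss{2.2} {\bf Theorem.}\quad{\it An Alexander variety satisfies (W).}

\Pf Take $\gamma$ as in (1.2), (ii). Since $a-b\in K(F_0)$, we have
$\gamma\circ a=\gamma\circ b$. Hence $a^*\gamma^*=b^*\gamma^*$ on $H^j(F)$. For $j>0$
the right side is zero, so by (0.4.a)
$$\gamma^*H^j(F)\subset W_{j-1}H^j(F)\,.$$
For $j=0$ we find that $\gamma^*H^0(F)$ consists of constants.

The endomorphism $\rho\gamma^*\iota$ of $\IC_X$ is the identity over $U$, so it is the
identity. Thus $\IH^j_x=\rho(\gamma^*H^j(F))$. As $\rho$ respects weights, $\IH^j_x$
has weights $\le j-1$ for $j>0$. Also $\dim\IH^0_x\le 1$. Equality holds, because this
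dimension is the number of branches of $X$ at $x$.

\section{Sufficiency of the weight condition}

\sss{3.1} {\bf Theorem.}\quad{\it Assume the fibers of $\pi$ have dimension $\le 2$.
Then $X$ is Alexander if and only if it satisfies (W). In particular this holds
whenever $\dim X\le 3$.}
\smallskip

The proof is given in (3.5). It uses two results on motives of surfaces.
\smallskip

(a) Let $d$ be a correspondence between smooth projective schemes of dimension
$\le 2$. There is a correspondence $s$ in the opposite direction with
$d^*s^*d^*=d^*$.

Indeed the Lefschetz standard conjecture holds for products of curves and surfaces, so
homological and numerical equivalence agree on them, \cite{Kl}. Their homological
motives thus form a semisimple abelian category, \cite{Ja2}.
\smallskip

(b) Let $V$ be a disjoint union of points, smooth projective curves, and smooth
projective surfaces with $p_g=0$. Every homologically trivial correspondence
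$V\vdash V$ is nilpotent.

Indeed for such a surface the Albanese map is an isomorphism on zero-cycles of degree
zero. This is \cite{BKL} if the surface is not of general type, and \cite{OAI} in
general. So the motive of $V$ is finite dimensional, \cite{GP}, and Kimura's
nilpotence theorem \cite[Proposition 7.5]{Ki4} applies.

\sss{3.2} {\it The projector onto the intersection complex.}\quad For threefolds,
cycles representing this projector were constructed by de Cataldo and Migliorini
\cite{dCM}. We need only its existence.
\bigskip

(3.2.1) {\bf Lemma.}\quad{\it If the fibers of $\pi$ have dimension $\le 2$, there is
a normalized $\gamma$ with $\gamma^*=\iota\rho$.}

\Pf Let $Z=Y\times_X Y$. Its part over $X-U$ maps to a proper closed set of $Y$ with
fibers of dimension $\le 2$, so $\dim Z\le n+1$. The operations that give (0.3.a) exist
for mixed Hodge modules. Hence $\iota\rho$ corresponds to a map of mixed Hodge
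structures $\QQ(n)\to H^{BM}_{2n}(Z)$.

Let $Z'$ be the disjoint union of resolutions of the components of a projective
closure of $Z$. The map $H_{2n}(Z')\to W_{-2n}H^{BM}_{2n}(Z)$ is surjective,
\cite[\S 7]{Ja1}. Polarizable Hodge structures are semisimple, so our class lifts to a
Hodge class on $Z'$. Since $\dim Z'\le n+1$, it is algebraic by the Lefschetz theorem
on $(1,1)$-classes. This gives $\gamma$. It is normalized because $\iota\rho$ is the
identity over $U$.

\sss{3.3} {\it The surfaces in a fiber.}\quad In this and the next subsection, assume
$X$ satisfies (W), the fibers of $\pi$ have dimension $\le 2$, and $\gamma$ is as in
(3.2.1). Fix $x$, and use the notation of (2.1). We have
$$(\gamma\circ a)^*=b^*: H^*(F)\to H^*(F_0)\,.\eqno{(3.3.a)}$$
Indeed in degree $j>0$ the image of $\gamma^*=\iota\rho$ lies in $W_{j-1}H^j(F)$ by
(W), so it is killed by $a^*$. In degree zero, (W) says $X$ is unibranch at $x$. Then
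$F$ is connected by Zariski's main theorem, and $\iota\rho$ is the identity on
$H^0(F)=\QQ$.

Consider a component of $F_0\times_F F_0$. If one of the projections maps it onto a
surface $S\subset F_0$, it is the diagonal of $S$, since a general point of $a(S)$ has
one preimage in $F_0$. Otherwise both of its images have dimension $\le 1$. It follows
that $\dim F_1\le 2$, and that
$$d^*\omega=0\quad\mbox{for every holomorphic 2-form $\omega$ on $F_0$}\,.
\eqno{(3.3.b)}$$

(3.3.1) {\bf Proposition.}\quad{\it Every two-dimensional component $S$ of $F_0$ has
$p_g(S)=0$.}

\Pf Put $\beta=\Delta_Y-\gamma$, and let $\xi\in\CH_2(S\times F)$ be the part of
$\beta\circ a$ over $S$. For $t\in S$ one has $\xi|_t=\beta_x[a(t)]=0$ by (1.5.1). By
(0.1.1), $\xi$ is supported on $C\times F$ for a proper closed set $C\subset S$. So the
image of $\xi^*: H^2(F)\to H^2(S)$ lies in the span of the classes of curves in $C$.

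By (3.3.a), $\xi^*$ is the $S$-component of $a^*$ on $H^2(F)$. By (3.3.b) and (0.4.a),
its image after tensoring with $\CC$ contains $H^{2,0}(S)$. Classes of curves have type
$(1,1)$, so $H^{2,0}(S)=0$.

\sss{3.4} {\bf Proposition.}\quad{\it The map $\gamma_x$ is nilpotent on $K(x)$.}

\Pf The map $(1\times a)_*: \CH(F_0\times F_0)\to\CH(F_0\times F)$ is surjective. So
there is $\theta: F_0\vdash F_0$ with
$$a\circ\theta=\gamma\circ a-b\,.$$
By (3.3.a) we have $\theta^*a^*=0$. By (0.4.a), $\theta^*$ vanishes on $\Ker d^*$.

Take $s: F_0\vdash F_1$ as in (3.1), (a), and put
$$\nu=\theta-d\circ s\circ\theta\,.$$
The image of $1-s^*d^*$ lies in $\Ker d^*$, so $\nu^*=\theta^*(1-s^*d^*)=0$. By
(3.3.1) and (3.1), (b), we have $\nu^N=0$ for some $N$. Since $a\circ d=0$, we still
have
$$a\circ\nu=\gamma\circ a-b\,.\eqno{(3.4.a)}$$

Let $K'\subset\CH(F_0)$ be the kernel of push-forward to a point. Then $a_x$ maps $K'$
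onto $K(x)$, and $b_x$ kills $K'$. Also $\nu_x$ preserves $K'$, because $\nu$ is
homologically trivial. So (3.4.a) gives $\gamma_x^Na_x=a_x\nu_x^N=0$ on $K'$.

\sss{3.5} {\bf Proof of Theorem (3.1).}\quad Necessity is (2.2). If (W) holds, the
correspondence of (3.2.1) satisfies (1.2), (iii) by (3.4). Hence $X$ is Alexander.

\sss{3.6} {\bf Corollary.}\quad{\it If $X$ satisfies (W), there is a closed set
$Z\subset X$ of codimension $\ge 4$ such that $X-Z$ is Alexander. This applies to every
rational homology manifold.}

\Pf Let $Z$ be the set of points where the fiber of $\pi$ has dimension $\ge 3$. It is
closed, and $\dim Z+3\le n-1$. Apply (3.1) to $X-Z$. For a rational homology manifold
one has $\IC_X=\QQ_X$, so (W) holds.
\bigskip

{\it Remarks.}\quad (1) Assume the Hodge conjecture, and that homologically trivial
self-correspondences of smooth projective schemes are nilpotent. Then (W) is
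sufficient in every dimension. Indeed the Hodge conjecture gives (3.2.1) and (3.1), (a)
with no bound on dimensions. Nilpotence replaces (3.3.1) and (3.1), (b). The proofs of
(3.3.a) and (3.4) are unchanged.

(2) Some case of Bloch's conjecture for surfaces of general type must enter. The cone
over a fake projective plane $S$ is a rational homology manifold of dimension three. If
it is Alexander, then $\CH_0(S)=\QQ$ by (1.2) and (1.5.1).

\section{Isolated singularities of threefolds}

In this section $X$ is a normal threefold with one singular point $x$, and $L$ is the
link of $x$. We take $\pi$ to be an isomorphism outside $x$, with $E=Y_x$ a simple
normal crossing divisor (with its reduced structure) with components $E_1,\cdots,E_r$.

\sss{4.1} {\it The condition in terms of a resolution.}\quad One has $\IH^j_x=H^j(L)$
for $j\le 2$, and $\IH^j_x=0$ for $j>2$. For $j\le 2$ there is an exact sequence of mixed
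Hodge structures
$$0\to H^j_E(Y)\to H^j(E)\to H^j(L)\to 0\,,\eqno{(4.1.a)}$$
see \cite[Chapter 6]{PS}. Here $H^1_E(Y)=0$, and $H^2_E(Y)=\QQ(-1)^r$ has the $[E_i]$ as
a basis. The weight $j$ quotient of $H^j(E)$ is the kernel of the difference of
restrictions
$$\delta^j: \bigoplus_i H^j(E_i)\to\bigoplus_{i<k}H^j(E_i\cap E_k)\,.$$
So Theorem (3.1) takes the following form.
\bigskip

(4.1.1) {\bf Corollary.}\quad{\it $X$ is Alexander if and only if $\delta^1$ is
injective and $\Ker\delta^2$ has dimension $r$.}
\bigskip

For an ordinary double point one may take $E={\mathbb P}^1\times{\mathbb P}^1$. Then
$r=1$ and $\dim\Ker\delta^2=2$, so it is not Alexander.

\sss{4.2} {\it Failure of topological invariance.}\quad Steenbrink and Stevens
\cite{SS} showed that weight filtrations need not be topological invariants. We need an
example where the whole of the top weight disappears. Let
$$(a_1,a_2,a_3,a_4)=(2,3,7,43)\,,\qquad f_t=\sum_i x_i^{a_i}+t\,x_1x_2x_3x_4\,,$$
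and let $X\subset{\mathbb A}^4$ be given by $f_1=0$.
\bigskip

(4.2.1) {\bf Theorem.}\quad{\it The variety $X$ is Alexander. Its only singular point
is the origin, and the germ $(X,0)$ is homeomorphic to that of an ordinary double point
of dimension three.}
\bigskip

We have $\prod a_i=1806$ and $\sum 1/a_i=1-1/1806$. The exponent matrix of the monomials
$$u_i=x_i^{a_i}/(x_1x_2x_3x_4)$$
has determinant $(\prod a_i)(1-\sum 1/a_i)=1$. So the $u_i$ are coordinates on the torus
$(\CC^*)^4$. Note also the identity
$$f_t(t^{1806/a_1}x_1,\cdots,t^{1806/a_4}x_4)=t^{1806}f_1(x_1,\cdots,x_4)\,.
\eqno{(4.2.a)}$$
The polynomial $f_1$ is irreducible, since its part $f_0$ of top weighted degree is.

\sss{4.3} {\bf Lemma.}\quad{\it The origin is the only singular point of $X$, and its
link $L$ is diffeomorphic to $S^2\times S^3$.}

\Pf If one coordinate of a critical point of $f_1$ vanishes, so do the others. On the
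torus the critical scheme is given by $a_iu_i=-1$, so it is one reduced point. The value
of $f_1$ there is $x_1x_2x_3x_4/1806\ne 0$. This proves the first assertion.

By (4.2.a), for small $t\neq 0$ the function $f_t$ has two critical points, both near the
origin, with distinct values. One is a copy of $(f_1,0)$, and the other is
non-degenerate. Let $\Lambda$ and $\Lambda'$ be the Milnor lattices of $(f_0,0)$ and
$(f_1,0)$, with their skew-symmetric intersection forms. As a group, $\Lambda$ is the
direct sum of the Milnor lattices of the critical points of $f_t$, and each inclusion
respects the forms, \cite[\S 2]{AGV}. So $\Lambda'\subset\Lambda$, with
$\Lambda/\Lambda'\cong\ZZ$.

The $a_i$ are pairwise coprime, so the link of $f_0$ is a homology sphere, \cite{Bri},
and $\Lambda$ is unimodular. Thus $\Lambda'=v^\perp$ for a primitive $v\in\Lambda$, and
the dual of $\Lambda'$ is $\Lambda/\ZZ v$. By skew-symmetry $v\in\Lambda'$. The homology
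sequence of the Milnor fiber and its boundary now gives
$$H_2(L,\ZZ)=\Cok\bigl(\Lambda'\to(\Lambda')^\vee\bigr)=\Lambda/\Lambda'\cong\ZZ\,.$$
The manifold $L$ is simply connected and bounds a parallelizable manifold, \cite{Mi}.
Closed simply connected spin 5-manifolds are classified by $H_2$, \cite{Sm}. Hence
$L\cong S^2\times S^3$.

\sss{4.4} {\bf Lemma.}\quad{\it The group $H^2(L)$ has weight zero. There is a resolution
for which all the $E_i$ are rational.}

\Pf On the torus, the part of $f_1$ belonging to a compact face of the Newton polyhedron
is $x_1x_2x_3x_4$ times a sum of some of $1,u_1,\cdots,u_4$. So $f_1$ is non-degenerate.
Take a regular projective refinement $\Sigma$ of the normal fan. Since $f_1$ contains a
power of each variable, we may leave the proper faces of the positive orthant undivided.
The strict transform $Y$ of $X$ is then a resolution of the required kind, transverse to
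the orbits $O_\tau$ over the origin, \cite{Va}.

Each non-empty stratum $Y\cap O_\tau$ is the quotient, by a subtorus, of the intersection
of $(\CC^*)^4$ with a hyperplane in the coordinates $u_i$. It is therefore irreducible and
unirational. In particular the surfaces $E_i$ are rational.

Let $\sigma$ be the normal cone at the vertex $(1,1,1,1)$. It is the simplicial cone
$$\sigma=\{w\in{\mathbb R}^4\mid a_iw_i\ge w_1+\cdots+w_4\ \mbox{ for all $i$}\}\,.$$
As $\sum 1/a_i<1$, these inequalities force $w_1+\cdots+w_4>0$ unless $w=0$. So
$\sigma-\{0\}$ lies in the open orthant. For a non-zero cone $\tau\in\Sigma$ in the
boundary of $\sigma$, the hyperplane above is $1+\sum_{i\in I}u_i=0$ with
$I\ne\emptyset$. Hence $Y\cap O_\tau$ is non-empty.

These strata form a 2-sphere in the dual complex $D$ of $E$. Since $\dim D\le 2$, it
follows that $W_0H^2(E)=H^2(D)$ is non-zero. By (4.1.a) it injects into $H^2(L)$, which
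has dimension one by (4.3).

\sss{4.5} {\bf Proof of Theorem (4.2.1).}\quad The link $L$ is connected, $H^1(L)=0$, and
$H^2(L)$ has weight zero. So $X$ satisfies (W), and it is Alexander by (3.1). Since the
$E_i$ are rational, \cite{OAI} is not used here. The link of an ordinary double point of
dimension three is also $S^2\times S^3$. An isolated hypersurface singularity is
homeomorphic to the cone over its link, \cite{Mi}, so the two germs are homeomorphic.

\renewcommand{\refname}{\normalsize References.}
\end{document}
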